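\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\La{\Lambda}
\newcommand\ep{\varepsilon}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the strict inequality between\\ arm exponents in planar FK-percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For critical planar FK-percolation with $1\le q\le 4$, Gassmann and Manolescu showed that the FKG inequality between the primal and the dual one-arm events can be improved by a polynomial factor. We give a short proof of their theorem. It uses no arm separation, flower domains, couplings or pivotal estimates. The argument rests on two observations: conditioning and truncation can only weaken the correlation between monotone functions, and of two annuli that cross each other, one cannot contain a primal circuit while the other contains a dual circuit.
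\end{abstract}

\section{Introduction}

FK-percolation, or the random-cluster model, is a random subgraph of $\bbZ^2$ whose law depends on an edge weight $p$ and a cluster weight $q$. The case $q=1$ is Bernoulli percolation. We consider $1\le q\le4$ and the critical value $p=p_c(q)$. There is then a single infinite-volume measure $\phi_{p_c,q}$. It is self-dual and satisfies both the Fortuin--Kasteleyn--Ginibre (FKG) inequality and the Russo--Seymour--Welsh (RSW) crossing estimates. These facts are recalled in Section~\ref{sec:background}.

Put $\La_n=[-n,n]^2$ and regard lattice paths as curves in the plane. Open paths are said to be of type $1$, and dual-open paths of type $0$. For integers $1\le r<R$ and $i\in\{0,1\}$, let $A_i(r,R)$ be the event that some path of type $i$, called an \emph{arm}, meets both $\La_r$ and $\partial\La_R$.\footnote{Conventions for the endpoints of arms vary by a lattice step. The proof is the same for all of them, since our constructions stay away from $\partial \La_r$ and $\partial \La_R$.} The two-arm event is $A_{01}(r,R)=A_0(r,R)\cap A_1(r,R)$. The FKG inequality bounds its probability by the product of the two one-arm probabilities. The purpose of this note is to give a simple proof of the following stronger bound.

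\begin{theorem}[Gassmann and Manolescu \cite{GM}]\label{thm:main}
For each $q\in[1,4]$ there is a constant $c>0$ such that, whenever $R/r$ is sufficiently large,
\begin{align}\label{eq:main}
\phi_{p_c,q}[A_{01}(r,R)]\le (r/R)^c\,\phi_{p_c,q}[A_1(r,R)]\,\phi_{p_c,q}[A_0(r,R)].
\end{align}
\end{theorem}

We obtain \eqref{eq:main} for all $r\geq1$ and $R\ge 35^2r$, with $c=a^{10}/8$. Here $a$ is the RSW lower bound \eqref{eq:circuit} on the probability of a circuit in an annulus of fixed shape.

If the three probabilities decay as powers of $r/R$, with exponents $\alpha_{01}$, $\alpha_1$ and $\alpha_0$, the theorem says that $\alpha_{01}>\alpha_0+\alpha_1$. For Bernoulli percolation this was a question of Garban and Steif \cite[Open Problem 13.6]{GS}, motivated by exceptional times in dynamical percolation. Radhakrishnan and Tassion \cite{RT} answered it by an interpolation along a noise dynamics, which uses the quasi-multiplicativity of the four-arm event and its stability under small noise. The proof of \cite{GM} covers all $q\in[1,4]$. It first shows that, given the two-arm event, a positive proportion of the scales are likely to contain a special pattern of interfaces, and then exploits these patterns in a monotone coupling. The patterns are built with arm separation (see \cite{GMM} for a recent treatment) and the double four-petal flower domains of \cite{DM}.

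The inequality between exponents can also be read off from their exact values, but these lie much deeper. For $q=4$ they were computed in \cite{CDH}. Convergence of the interfaces to a conformal loop ensemble is the subject of the recent preprints \cite{ADH}, for $q=4$, and \cite{OAI}, for $1\le q\le4$. We use none of the results mentioned so far.

As in \cite{GM,RT}, we gain a constant factor at each scale. We reveal the configuration in deterministic boxes of growing size and follow the product of the conditional probabilities of the two arms. This product is a supermartingale, and we must show that it loses a fixed fraction of its mean at each step. To do so, we place a tall annulus and a wide annulus around the origin, so that they cross each other. A dual circuit in the first rules out the primal arm, and a primal circuit in the second rules out the dual arm. Each circuit has probability bounded below, yet they never occur together, so their covariance is bounded above by a negative constant. We transfer this bound to the arms by conditioning each arm event on its own annulus and truncating the result at a small level. The two arms are treated separately in all geometric constructions, which is why arm separation is not needed.

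The individual tools are classical. The supermartingale underlies the usual inductive proof of the Harris inequality, and it plays the role that the coupling plays in \cite{GM}. The effect of truncation on the covariance of associated variables goes back to Lehmann \cite{Leh} and Newman \cite{New}. Decoupling an arm along extremal circuits is a standard device, used for instance by Kesten \cite{Kes}. To our knowledge, their combination by means of two crossing annuli is new.

\medskip
\noindent\textbf{Organisation of the paper:} Section~\ref{sec:background} states the properties of the model that we use. In Section~\ref{sec:annuli} we introduce the two annuli and estimate the probability of one arm given the configuration in one annulus. Section~\ref{sec:covariance} turns these estimates into a gain at one scale, and Section~\ref{sec:proof} multiplies the gains.

\section{Background on FK-percolation}\label{sec:background}

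A general reference for this section is \cite{Gri}. A configuration $\omega$ declares each edge $e$ of a graph open ($\omega_e=1$) or closed ($\omega_e=0$). On a finite subgraph of $\bbZ^2$, the FK-percolation measure with free boundary conditions gives $\omega$ a probability proportional to
\begin{align}\label{eq:weight}
\Big(\frac p{1-p}\Big)^{|\omega|}q^{k(\omega)},
\end{align}
where $|\omega|$ counts the open edges and $k(\omega)$ counts the open clusters, including isolated vertices. We take $q\in[1,4]$ and $p=p_c(q)=\sqrt q/(1+\sqrt q)$, which is the critical point \cite{BDC}. The measure $\phi_{p_c,q}$ is the weak limit of these measures along increasing boxes. It is invariant under the symmetries of $\bbZ^2$. We abbreviate it to $\phi$, and write $\phi[X]$ for the expectation of $X$.

All events and functions below depend on finitely many edges. For a bounded set $U\subset\bbR^2$, we write $\omega_U$ for the restriction of $\omega$ to the edges whose midpoint lies in $U$. Every value of $\omega_U$ has positive probability.

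\medskip
\noindent\textbf{Monotonic properties.} If $X$ and $Y$ are increasing functions of $\omega$ and $U$ is bounded (possibly empty), then
\begin{gather}
\phi[XY\,|\,\omega_U]\ge\phi[X\,|\,\omega_U]\,\phi[Y\,|\,\omega_U],\tag{FKG}\label{eq:FKG}\\
\phi[X\,|\,\omega_U]\text{ is an increasing function of }\omega_U.\tag{MON}\label{eq:MON}
\end{gather}
In finite volume these are \cite[Theorems 2.24 and 3.8]{Gri}, and both pass to the limit. By changing signs, \eqref{eq:FKG} also holds for two decreasing functions, and it is reversed when one function is increasing and the other decreasing. Both properties are inherited by every conditional measure $\phi[\,\cdot\,|\,\omega_V=\tau]$ with $V$ bounded.

\medskip
\noindent\textbf{The spatial Markov property.} We use the following form. Let $\gamma^-$ and $\gamma^+$ be disjoint simple cycles of $\bbZ^2$, with $\gamma^-$ inside $\gamma^+$, and let $D$ be the closed region between them. If both cycles are open in a configuration $\zeta$ on $D$, then for every event $K$ that does not depend on the edges of $D$,
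\begin{align}\tag{SMP}\label{eq:SMP}
\phi[K\,|\,\omega_D=\zeta]=\phi[K\,|\,\omega_D\equiv1].
\end{align}
Indeed, a path that leaves $D$ must return through the cycle by which it left, so it cannot join two different clusters of $\zeta$. Opening all the edges of $D$ therefore changes the weight \eqref{eq:weight} by a factor that depends only on $\zeta$. This proves \eqref{eq:SMP} in every large box, and hence in the limit.

\medskip
\noindent\textbf{Dual model.} Each edge $e$ of $\bbZ^2$ shares its midpoint with one edge of the dual lattice $\bbZ^2+(\frac12,\frac12)$, which is called dual-open when $e$ is closed. An open path and a dual-open path never meet. For $q\in[1,4]$ the free and wired critical measures coincide \cite{DST}, and consequently the dual-open edges have law $\phi$, translated by $(\frac12,\frac12)$. Every statement in this section thus applies to the dual configuration as well.

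\medskip
\noindent\textbf{Russo--Seymour--Welsh (RSW) theory.} For every integer $\rho\ge1$ there is $c_\rho>0$ such that, for all integers $m\ge1$ and all bounded sets $V$ disjoint from $[-m,(\rho+1)m]\times[-m,2m]$,
\begin{align}\tag{RSW}\label{eq:RSW}
\phi\big[\,[0,\rho m]\times[0,m]\text{ has an open left-right crossing}\,\big|\,\omega_V\big]\ge c_\rho .
\end{align}
This is the crossing estimate with arbitrary boundary conditions of Duminil-Copin, Sidoravicius and Tassion \cite[property P5]{DST}.

\begin{center}\bf
From now on $q$, $r$ and $R$ are fixed, and $A_i$ stands for $A_i(r,R)$.
\end{center}

\section{Two crossing annuli}\label{sec:annuli}

In this section and the next, $n$ is a multiple of $5$ with $5r\le n$ and $7n<R$. Consider the nested rectangles
\begin{align*}
B_j=[-jn,jn]\times[-(j+3)n,(j+3)n],\qquad j=1,2,3,4,
\end{align*}
and the three tall annuli between them,
\begin{align*}
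S_1^-=B_2\setminus B_1,\qquad S_1=B_3\setminus B_2,\qquad S_1^+=B_4\setminus B_3 .
\end{align*}
Let $S_0^-$, $S_0$ and $S_0^+$ be their mirror images in the diagonal $\{x=y\}$; see Figure~\ref{fig:annuli}. All six annuli lie in $\La_{7n}\setminus\La_n$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.42]
\begin{scope}
\fill[blue,opacity=0.25,even odd rule] (-3,-6) rectangle (3,6) (-2,-5) rectangle (2,5);
\fill[red,opacity=0.25,even odd rule] (-6,-3) rectangle (6,3) (-5,-2) rectangle (5,2);
\draw (-7,-7) rectangle (7,7);
\draw[fill=black!15] (-1,-1) rectangle (1,1);
\draw[thick] (1,1) rectangle (4,4);
\node at (0,0) {\scriptsize $\La_n$};
\node at (0,5.5) {\scriptsize $S_1$};
\node at (5.5,0) {\scriptsize $S_0$};
\node at (4.6,4.5) {\scriptsize $Q$};
\node at (-5.9,6.2) {\scriptsize $\La_{7n}$};
\end{scope}
\begin{scope}[xshift=16cm]
\fill[blue,opacity=0.25,even odd rule] (-3,-6) rectangle (3,6) (-2,-5) rectangle (2,5);
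\draw[dotted] (-1,-4) rectangle (1,4);
\draw[dotted] (-4,-7) rectangle (4,7);
\draw[fill=black!15] (-1,-1) rectangle (1,1);
\draw[thick] (1,1) rectangle (4,4);
\draw[blue,very thick,rounded corners] (-1.5,-4.5) rectangle (1.5,4.5);
\draw[blue,very thick,rounded corners] (-3.5,-6.5) rectangle (3.5,6.5);
\draw[blue,very thick] (1,2.2) .. controls (2,3.8) and (3,1.3) .. (4,2.8);
\node at (0,0) {\scriptsize $\La_n$};
\node at (0,5.5) {\scriptsize $S_1$};
\node at (4.6,4.5) {\scriptsize $Q$};
\node at (0,-3.2) {\scriptsize $B_1$};
\node at (4.8,-6.4) {\scriptsize $B_4$};
\end{scope}
\end{tikzpicture}
\caption{Left: the annuli $S_1$ and $S_0$ and the square $Q$. Right: an open left-right crossing of $Q$ joins any open circuit of $S_1^-$ to any open circuit of $S_1^+$.}
\label{fig:annuli}
\end{figure}

A \emph{circuit} is a simple cycle, of the lattice or of its dual, that surrounds the origin. For $U$ one of the six annuli, let $O_i(U)$ be the event that $U$ contains a circuit of type $i$. There is a constant $a\in(0,1)$, depending only on $q$, such that
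\begin{align}\label{eq:circuit}
\phi[O_i(U)\,|\,\omega_V]\ge a\qquad\text{for $i=0,1$ and every bounded $V$ disjoint from $U$.}
\end{align}
To see this, note that the middle fifth of $U$ is a union of four rectangles of width $m=n/5$ and length at most $66m$. Lengthwise crossings of all four produce a circuit, so \eqref{eq:circuit} follows from \eqref{eq:RSW} and \eqref{eq:FKG}. For $i=0$, translate the rectangles by $(\frac12,\frac12)$.

Let $H_1$ be the event that the square $Q=[n,4n]^2$ has an open left-right crossing, and let $H_0$ be the complement of $H_1$. Such a crossing runs from $B_1$ to $\partial B_4$. On $H_0$, planar duality provides a dual-open path in the strip $\{n<x<4n\}$ from height $n-\frac12$ to height $4n+\frac12$. This path starts in the mirror image of $B_1$ and ends outside that of $B_4$. Hence, for $i=0,1$,
\begin{align}\label{eq:H}
\text{on $H_i$, some path of type $i$ meets every circuit of $S_i^-$ and every circuit of $S_i^+$.}
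\end{align}

The next lemma says that the configuration in $S_i$ has a fair chance of forbidding the arm of type $i$, and that it can make this arm unlikely only by making $H_i$ unlikely.

\begin{lemma}\label{lem:one_arm}
Let $\mu=\phi[\,\cdot\,|\,\omega_{\La_n}=\tau]$, where $\tau$ is any configuration for which $\mu[A_0]$ and $\mu[A_1]$ are positive. For $i=0,1$, the function $f_i=\mu[A_i\,|\,\omega_{S_i}]/\mu[A_i]$ satisfies
\begin{align}\label{eq:one_arm}
\mu[f_i=0]\ge a\qquad\text{and}\qquad f_i\ge a^2\,\mu[H_i\,|\,\omega_{S_i}].
\end{align}
\end{lemma}

\begin{proof}
We treat $i=1$. For $i=0$, apply the same argument to the dual configuration and the mirrored annuli. Since $\La_n$ is disjoint from the annuli, \eqref{eq:circuit} holds for $\mu$ as well.

The event $O_0(S_1)$ is determined by $\omega_{S_1}$ and is incompatible with $A_1$. Thus $f_1$ vanishes on it, and \eqref{eq:circuit} gives the first bound.

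For the second, let $\Gamma^-$ be the outermost open circuit in $S_1^-$ and $\Gamma^+$ the innermost open circuit in $S_1^+$. Let $J$ be the event that both exist and are joined by an open path in the closed region between them. By \eqref{eq:H}, $J$ contains the intersection of the three increasing events $O_1(S_1^-)$, $O_1(S_1^+)$ and $H_1$. So \eqref{eq:FKG} and \eqref{eq:circuit} give
\begin{align}\label{eq:J}
\mu[J\,|\,\omega_{S_1}]\ge a^2\,\mu[H_1\,|\,\omega_{S_1}].
\end{align}

Fix circuits $\gamma^\pm$ of $\bbZ^2$ in $S_1^\pm$, and let $D$ be the closed region between them. It contains $S_1$ and is disjoint from $\La_n$. Because $\Gamma^-$ is outermost and $\Gamma^+$ is innermost, the event $J\cap\{\Gamma^-=\gamma^-,\,\Gamma^+=\gamma^+\}$ is determined by $\omega_D$. Let $\zeta$ be a configuration on $D$ that realises it. Let $K$ be the increasing event that $\La_r$ is joined to $\gamma^-$, and $\gamma^+$ to $\partial\La_R$, by open paths using no edge of $D$. Then $A_1\subset K$, and the two events coincide when $\omega_D=\zeta$. Therefore
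\begin{align*}
\mu[A_1\,|\,\omega_D=\zeta]=\mu[K\,|\,\omega_D=\zeta]=\mu[K\,|\,\omega_D\equiv1]\ge\mu[K]\ge\mu[A_1].
\end{align*}
The second equality is \eqref{eq:SMP}, which holds for $\mu$ because $\La_n\cap D=\emptyset$, and the first inequality is \eqref{eq:MON}.

For each configuration $\xi$ on $S_1$, the event $J\cap\{\omega_{S_1}=\xi\}$ is a disjoint union of such events $\{\omega_D=\zeta\}$, indexed by the triples $(\gamma^-,\gamma^+,\zeta)$ with $\zeta=\xi$ on $S_1$. Summing over them yields
\begin{align*}
\mu[A_1\,|\,\omega_{S_1}]\ge\mu[A_1\cap J\,|\,\omega_{S_1}]\ge\mu[A_1]\,\mu[J\,|\,\omega_{S_1}].
\end{align*}
Together with \eqref{eq:J}, this is the second bound.
\end{proof}

\section{A covariance estimate}\label{sec:covariance}

For each integer $m\ge1$, set
\begin{align*}
M_m=\phi[A_0\,|\,\omega_{\La_m}]\;\phi[A_1\,|\,\omega_{\La_m}].
\end{align*}

\begin{lemma}[Gain at one scale]\label{lem:gain}
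If $n$ is a multiple of $5$ with $5r\le n$ and $7n<R$, then
\begin{align*}
\phi[M_{7n}\,|\,\omega_{\La_n}]\le\big(1-\tfrac12a^{10}\big)M_n .
\end{align*}
\end{lemma}

\begin{proof}
Fix a value $\tau$ of $\omega_{\La_n}$. Let $\mu=\phi[\,\cdot\,|\,\omega_{\La_n}=\tau]$ and write $\Cov$ for the covariance under $\mu$. We may assume that $\mu[A_0]$ and $\mu[A_1]$ are positive, since otherwise both sides vanish. Define
\begin{align*}
F_i=\frac{\mu[A_i\,|\,\omega_{\La_{7n}}]}{\mu[A_i]},\qquad i=0,1 .
\end{align*}
These functions have mean $1$ under $\mu$, and $F_0F_1=M_{7n}/M_n$. We must therefore show that $\Cov(F_1,F_0)\le-\frac12a^{10}$.

We begin with a general inequality. Suppose that one of the functions $X,Y$ is increasing and the other decreasing. Let $U$ be bounded, let $\ep>0$, and put $\bar X=\mu[X\,|\,\omega_U]$. Then, with $\wedge$ denoting the minimum,
\begin{align}\label{eq:truncate}
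\Cov(X,Y)\le\Cov(\bar X,Y)\le\Cov(\bar X\wedge\ep,Y).
\end{align}
The first inequality holds because \eqref{eq:FKG} gives $\mu[XY]\le\mu\big[\bar X\,\mu[Y\,|\,\omega_U]\big]=\mu[\bar XY]$. For the second, write $\bar X=(\bar X\wedge\ep)+(\bar X-\ep)_+$. By \eqref{eq:MON}, both terms are monotone in the same direction as $X$. In particular, $\Cov((\bar X-\ep)_+,Y)\le0$ by \eqref{eq:FKG}.

Now $F_1$ is increasing and $F_0$ is decreasing, by \eqref{eq:MON}. Since $S_i\subset\La_{7n}$, the conditional expectation $\mu[F_i\,|\,\omega_{S_i}]$ is the function $f_i$ of Lemma~\ref{lem:one_arm}. Apply \eqref{eq:truncate} first with $(X,Y,U)=(F_1,F_0,S_1)$, and then with $(X,Y,U)=(F_0,f_1\wedge\ep,S_0)$. Writing $u_i=\ep-(f_i\wedge\ep)=(\ep-f_i)_+$, we obtain
\begin{align}\label{eq:chain}
\Cov(F_1,F_0)\le\Cov(f_1\wedge\ep,F_0)\le\Cov(f_1\wedge\ep,f_0\wedge\ep)=\mu[u_0u_1]-\mu[u_0]\,\mu[u_1].
\end{align}

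It remains to estimate the right-hand side. The first bound in \eqref{eq:one_arm} gives $\mu[u_i]\ge a\ep$. As $u_i$ is a non-negative function of $\omega_{S_i}$, the second bound gives
\begin{align*}
\mu[u_i\one_{H_i}]=\mu\big[u_i\,\mu[H_i\,|\,\omega_{S_i}]\big]\le\frac{\mu[u_if_i]}{a^2}\le\frac{\ep^2}{4a^2},
\end{align*}
where we used that $x(\ep-x)_+\le\ep^2/4$ for all $x\ge0$. Since $H_0$ and $H_1$ are complementary and $0\le u_i\le\ep$, we have $u_0u_1\le\ep\,(u_0\one_{H_0}+u_1\one_{H_1})$. Substituting these bounds in \eqref{eq:chain}, we find
\begin{align*}
\Cov(F_1,F_0)\le\frac{\ep^3}{2a^2}-a^2\ep^2 .
\end{align*}
For $\ep=a^4$, the right-hand side equals $-\frac12a^{10}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $R\ge35^2r$. Set $n_k=5\cdot7^kr$ for $k\ge0$, and let $N$ be the largest integer with $n_N<R$. Then
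\begin{align*}
\phi[A_0\cap A_1]\le\phi[M_{n_N}]\le\big(1-\tfrac12a^{10}\big)^N\phi[M_{n_0}]\le\big(1-\tfrac12a^{10}\big)^N\phi[A_0]\,\phi[A_1].
\end{align*}
The first inequality is \eqref{eq:FKG} with $U=\La_{n_N}$. The second is Lemma~\ref{lem:gain}, applied with $n=n_0,\dots,n_{N-1}$. The third is \eqref{eq:FKG} with $U=\emptyset$, applied to the two factors of $M_{n_0}$, which are monotone in opposite directions by \eqref{eq:MON}.

Finally, $n_{N+1}\ge R$ gives $7^N\ge R/(35r)\ge(R/r)^{1/2}$, so that
\begin{align*}
\big(1-\tfrac12a^{10}\big)^N\le e^{-a^{10}N/2}\le(r/R)^{a^{10}/(4\log7)}\le(r/R)^{a^{10}/8}.
\end{align*}
This proves \eqref{eq:main} with $c=a^{10}/8$, a constant that depends only on $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH}
E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers and I.~Manolescu,
\emph{Conformal invariance of the planar four-state Potts model and its random-cluster representation}, arXiv:2610.08507 (2026).

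\bibitem{BDC}
V.~Beffara and H.~Duminil-Copin,
\emph{The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$}, Probab. Theory Related Fields \textbf{153} (2012), 511--542.

\bibitem{CDH}
H.-B.~Chen, H.~Duminil-Copin, T.~He, F.~Jacopin, D.~Krachun, I.~Manolescu and J.~Xia,
\emph{Critical exponents for planar random-cluster model with cluster-weight $q=4$}, arXiv:2605.30030 (2026).

\bibitem{DM}
H.~Duminil-Copin and I.~Manolescu,
\emph{Planar random-cluster model: scaling relations}, Forum Math. Pi \textbf{10} (2022), e23.

\bibitem{DST}
H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion,
\emph{Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$}, Comm. Math. Phys. \textbf{349} (2017), 47--107.

\bibitem{GS}
C.~Garban and J.~E.~Steif,
\emph{Noise sensitivity of Boolean functions and percolation}, Cambridge University Press, 2014.

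\bibitem{GM}
L.~Gassmann and I.~Manolescu,
\emph{Comparison of arm exponents in planar FK-percolation}, arXiv:2410.23013 (2024).

\bibitem{GMM}
L.~Gassmann, I.~Manolescu and M.~Mohanarangan,
\emph{Generic arm separation for planar percolation models}, arXiv:2611.26458 (2026).

\bibitem{Gri}
G.~Grimmett,
\emph{The random-cluster model}, Grundlehren der mathematischen Wissenschaften, vol.~333, Springer, 2006.

\bibitem{Kes}
H.~Kesten,
\emph{The incipient infinite cluster in two-dimensional percolation}, Probab. Theory Related Fields \textbf{73} (1986), 369--394.

\bibitem{Leh}
E.~L.~Lehmann,
\emph{Some concepts of dependence}, Ann. Math. Statist. \textbf{37} (1966), 1137--1153.

\bibitem{New}
C.~M.~Newman,
\emph{Normal fluctuations and the FKG inequalities}, Comm. Math. Phys. \textbf{74} (1980), 119--128.

\bibitem{OAI}
OpenAI,
\emph{Conformal limits of critical square-lattice random-cluster interfaces}, preprint (2026), \url{https://github.com/openai/math}.

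\bibitem{RT}
R.~Ramanan Radhakrishnan and V.~Tassion,
\emph{Strict inequalities for arm exponents in planar percolation}, Probab. Theory Related Fields \textbf{195} (2026); arXiv:2410.23250.

\end{thebibliography}

\end{document}
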